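\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\Proof}{\noindent\textit{Proof.}\hspace{2mm}}
\newcommand{\Remark}{\noindent\textit{Remark.}\hspace{2mm}}
\newcommand{\qeda}{\hfill$\square$\medskip}
\newcommand{\CD}{\mathcal D}
\newcommand{\CN}{\mathcal N}
\newcommand{\CE}{\mathcal E}

\title{\bf A short proof of the structure theorem for planar separable solutions with source reaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\small{\bf Abstract} We give a short proof of the theorem of Bidaut-V\'eron, Jazar and V\'eron on the solutions $U=r^{-\beta}\omega(\sigma)$ of ${\rm div}(|DU|^{p-2}DU)+|U|^{q-1}U=c|x|^{-p}|U|^{p-2}U$ in the punctured plane, for all $p>1$, $q>p-1$ and $c\in\mathbb R$. One shooting function produces both the sign changing and the positive solutions. A Sturm comparison shows that positive solutions are radial up to the first bifurcation value.}

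\section{Introduction}

Since the work of Serrin \cite{Se} on quasilinear equations, isolated singularities have been described by comparison with model solutions. In the presence of a power source term, the natural models are the solutions which are invariant under the scaling of the equation, see \cite{GS}, \cite{SZ}. We consider
\begin{equation}\label{pde}
{\rm div}\left(|DU|^{p-2}DU\right)+|U|^{q-1}U-\frac{c}{|x|^p}|U|^{p-2}U=0
\end{equation}
in $\mathbb R^2\setminus\{0\}$, with $q>p-1>0$ and $c\in\mathbb R$. Its scale invariant solutions are the {\it separable solutions}
\begin{equation}
U(r,\sigma)=r^{-\beta}\omega(\sigma),\qquad \beta=\frac{p}{q+1-p},
\end{equation}
where $\omega$ is $2\pi$-periodic and satisfies
\begin{equation}\label{ode}
\left(\rho^{p-2}\omega'\right)'+\lambda\rho^{p-2}\omega+|\omega|^{q-1}\omega-c|\omega|^{p-2}\omega=0,
\end{equation}
with
$$\rho=(\beta^2\omega^2+\omega'^2)^{1/2},\qquad \lambda=\beta\,(p-2+(p-1)\beta).$$
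Solutions of (\ref{ode}) are $C^1$ functions satisfying it in the sense of distributions, the terms $\rho^{p-2}\omega$ and $\rho^{p-2}\omega'$ being $0$ where $\rho=0$.

For $p=2$ the equation has a first integral, on which the analysis of Bidaut-V\'eron and Bouhar \cite{BB} rests. Conserved energies also underlie the recent studies \cite{DGM}, \cite{Pe} of the periods of other equations of $p$-Laplace type. No explicit first integral is available for (\ref{ode}) in general. For cones in any dimension and $c=0$, Porretta and V\'eron \cite{PV} obtained existence by degree theory. In the plane a much more precise description is known: it is the main result of Bidaut-V\'eron, Jazar and V\'eron \cite[Theorem 2]{BJV}. Let $\CE$ and $\CE^+$ be the sets of sign changing and of positive solutions of (\ref{ode}) on $S^1$. Put $c_q=\beta^{p-2}\lambda$ and, when $c<c_q$,
\begin{equation}\label{Mq}
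M_q=\frac{\pi\beta^{1-p}}{2}\left(\int_0^{\pi/2}\frac{1+(p-1)\tan^2\theta}{\beta^p(p-1)\tan^2\theta+c_q-c\cos^{p-2}\theta}\,d\theta\right)^{-1}.
\end{equation}
When $c\geq c_q$, put $M_q=0$.\medskip

\noindent{\bf Theorem 1.} {\it Let $p>1$, $q>p-1$ and $c\in\mathbb R$.\smallskip

\noindent(i) For each integer $k>M_q$ there is, up to translation, exactly one sign changing solution $\omega_k$ with least period $2\pi/k$, and
$$\CE=\bigcup_{k>M_q}\left\{\omega_k(\cdot+\psi):\psi\in S^1\right\}.$$

\noindent(ii) For $c\leq c_q$ there is no positive solution on $S^1$. For $0<c-c_q\leq\beta^{p-1}/p$ the only one is the constant $(c-c_q)^{1/(q+1-p)}$. For $c-c_q>\beta^{p-1}/p$, the set $\CE^+$ contains this constant and, for each integer $k$ with
$$1\leq k<\left(p\beta^{1-p}(c-c_q)\right)^{1/2},$$
a solution $\omega_k^+$ with least period $2\pi/k$, together with its translates.}\medskip

The proof in \cite{BJV} goes through the whole phase portrait of a class of singular systems. All orbits are classified, homoclinic orbits are constructed and their uniqueness is studied, and the period integrals of the two families of closed orbits are estimated near them.

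We show that these steps can be dispensed with. We shoot from a maximum of $\omega$ and stop at the first time $L$ at which $\omega$ or $\omega'$ vanishes. The two ways of stopping define disjoint open sets of initial values, and $L$ is continuous with values in $(0,\infty]$. Hence $L$ tends to infinity at the boundary of either set, whatever the limiting orbit may be.

The uniqueness assertion in (ii) needs a lower bound for all the periods of positive solutions. The argument in \cite{BJV} gives only the two limits of the period function, whose monotonicity is left open there in general. We obtain the bound from a Sturm comparison, which also shows that monotonicity can fail.

Several ingredients come from \cite{BJV} and are proved again below: the treatment of the Cauchy problem at a zero of $\omega$, the slope variables (traced there to earlier work on $p$-harmonic functions), the monotonicity of the integral (\ref{time}), the linearization at the constant solution, and equation (\ref{lienard}). Shooting with two disjoint open sets is classical, see \cite{BLP}, and a version of it serves in \cite{BJV} to find homoclinic orbits. The function $Q$ in (\ref{sturm}) is the one underlying the criteria of Sabatini \cite{Sa} and of Christopher and Devlin \cite{CD} for periods of Li\'enard equations, and substitutions of the kind leading to it appear in \cite{CSKL}. Only textbook facts on differential equations are used without proof.\smallskip

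The sections are: 1- Introduction. 2- The planar dynamical system. 3- The periodic solutions.

\section{The planar dynamical system}

Primes always denote derivatives with respect to $\sigma$. We set
$$A=\beta^{1-p}(c-c_q),\qquad A^+=\max(A,0).$$
The three cases of Theorem 1(ii) are $A\leq0$, $0<pA\leq1$ and $pA>1$.

\subsection{The Cauchy problem}

For any solution, $\rho^{p-2}\omega'$ is $C^1$. Where $\rho>0$, the derivative of this expression with respect to $\omega'$ is positive. There $\omega$ is $C^2$, and (\ref{ode}) is equivalent to
\begin{equation}\label{G}
\omega''=G(\omega,\omega'):=-\frac{\left(\lambda\rho^2+(p-2)\beta^2\omega'^2\right)\omega+\rho^{4-p}\left(|\omega|^{q-1}\omega-c|\omega|^{p-2}\omega\right)}{\beta^2\omega^2+(p-1)\omega'^2}.
\end{equation}
In particular,
\begin{equation}\label{G0}
G(m,0)=-\beta m\left(\beta^{1-p}m^{q+1-p}-A\right)\quad\text{for }m>0.
\end{equation}

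\begin{lemma}\label{cauchy}
(i) For data in $\mathbb R^2\setminus\{(0,0)\}$, equation (\ref{G}) has a unique maximal solution. It depends continuously on the data, in $C^2$ on compact intervals. It is even about each zero of $\omega'$ and odd about each zero of $\omega$.\smallskip

\noindent(ii) If a solution of (\ref{G}) is bounded on a bounded interval, then $\rho$ stays between two positive constants there, so the solution extends past the end points. In particular, $\rho$ never vanishes for a nonzero periodic solution of (\ref{ode}).
\end{lemma}

\Proof (i) Away from the origin $G(x,y)$ and $\partial_yG(x,y)$ are continuous, and $G$ is smooth for $x\neq0$. So solutions exist, and uniqueness has to be checked only at a point where $\omega=0\neq\omega'$. Near such a point $\omega'=Y(\omega)$, with $dY/dx=G(x,Y)/Y$. This equation is locally Lipschitz in $Y$, so it determines the $C^1$ function $Y$, which in turn determines $\omega$. For a continuous vector field, uniqueness implies continuous dependence \cite[Ch.~V, Theorem 2.1]{Ha}. The symmetries follow from uniqueness, as $G$ is odd in $x$ and even in $y$.

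(ii) When $\omega$ is bounded, (\ref{G}) and $\beta|\omega|\leq\rho$ give $|\omega''|\leq C\rho$. Therefore $(\ln\rho)'=\omega'(\beta^2\omega+\omega'')/\rho^2$ is bounded. \qeda

\subsection{Reduction to a smooth system}

Where $\omega>0$ we set
$$\xi=-\frac{\omega'}{\beta\omega},\qquad s=1+\xi^2,\qquad u=s^{p/2-1}\xi,\qquad v=\beta^{1-p}\omega^{q+1-p},$$
$$F=(p-1)\beta\,(s^{p/2}-1)+(p-2)(s^{p/2-1}-1).$$
Then
\begin{equation}\label{der}
\frac{du}{d\xi}=s^{p/2-1}\left(p-1+\frac{2-p}{s}\right)>0,\qquad
\frac{dF}{d\xi}=u\left(p(p-1)\beta+\frac{(2-p)^2}{s}\right).
\end{equation}
The map $\xi\mapsto u$ is a diffeomorphism of $\mathbb R$, and we regard $\xi$ and $F$ as smooth functions of $u$. Near $0$ we have $\xi=u+O(u^3)$ and $F=O(u^2)$. On $(0,\infty)$ the function $F$ is positive and increasing, and $1/F$ is integrable at infinity because $F\sim(p-1)\beta u^{p/(p-1)}$.

Since $\rho^{p-2}\omega'=-(\beta\omega)^{p-1}u$, dividing (\ref{ode}) by $(\beta\omega)^{p-1}$ gives
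$$u'=(p-1)\beta\xi u+\frac{\lambda}{\beta}s^{p/2-1}+v-\beta^{1-p}c.$$
Thus, for $\omega>0$, equation (\ref{ode}) is equivalent to
\begin{equation}\label{sys}
\left\{\begin{array}{l}u'=v+F(u)-A,\\[1mm] v'=-p\,\xi(u)\,v.\end{array}\right.
\end{equation}

\section{The periodic solutions}

\subsection{Description by shooting}

For $\mu>A^+$, let $\omega_\mu$ be the solution of (\ref{G}) with $\omega_\mu(0)>0$ and $(u,v)(0)=(0,\mu)$. By (\ref{G0}), $\omega_\mu''(0)<0$. Let $(0,L(\mu))$ be the largest interval of this form on which $\omega_\mu>0>\omega_\mu'$. If $L=L(\mu)$ is finite, Lemma \ref{cauchy}(ii) shows that $\omega_\mu$ extends past $L$ and that $\mu$ lies in exactly one of the sets
$$\CD=\{\mu: L<\infty,\ \omega_\mu(L)=0\},\qquad \CN=\{\mu: L<\infty,\ \omega_\mu'(L)=0\}.$$
On $(0,L)$ we have $u>0$ and $0<v<\mu$. As $\sigma\uparrow L$, $u$ tends to $\infty$ if $\mu\in\CD$, and to $0$ if $\mu\in\CN$.

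\begin{lemma}\label{shoot}
(i) For $\mu\in\CD$, $\omega_\mu$ changes sign and has least period $4L(\mu)$. For $\mu\in\CN$, it is positive and has least period $2L(\mu)$. Every non-constant periodic solution of (\ref{ode}) with a positive maximum is a translate of one of these.\smallskip

\noindent(ii) The sets $\CD$ and $\CN$ are open, and $L:(A^+,\infty)\to(0,\infty]$ is continuous. Hence $L$ tends to $\infty$ at any boundary point of $\CD$ or $\CN$ lying in $(A^+,\infty)$.
\end{lemma}

\Proof (i) The first two assertions follow by reflection about $0$ and $L$. A non-constant solution of (\ref{G}) has $\omega''\neq0$ at its critical points, by uniqueness. So $\omega''<0$ at a positive maximum, and (\ref{G0}) shows that $\omega$ is a translate of some $\omega_\mu$. Periodicity forces $L(\mu)<\infty$.

(ii) Fix $\mu_0$ and $0<\ell<L(\mu_0)$. For $\mu$ near $\mu_0$, the inequalities $\omega_\mu>0>\omega_\mu'$ hold on $(0,\ell]$, by continuous dependence and because $\omega_{\mu_0}''(0)<0$. So $L(\mu)>\ell$, which proves continuity if $L(\mu_0)=\infty$. If $L(\mu_0)<\infty$, one of $\omega_{\mu_0}$, $\omega_{\mu_0}'$ has a simple zero at $L(\mu_0)$, and the other does not vanish there. This zero persists for nearby $\mu$, which gives both continuity and openness. Finally, a boundary point of one of two disjoint open sets belongs to neither, so $L=\infty$ there. \qeda

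\subsection{Range of the periods}

Define
\begin{equation}\label{L0}
L_0=\int_0^\infty\frac{du}{F(u)-A}\quad\text{if }A<0,\qquad L_0=\infty\quad\text{if }A\geq0.
\end{equation}

\begin{proposition}\label{range}
(i) $L$ is a decreasing bijection from $\CD$ onto $(0,L_0)$.\smallskip

\noindent(ii) If $A\leq0$, then $\CN$ is empty. If $A>0$, then $L(\CN)\supset(\pi/\sqrt{pA},\infty)$.
\end{proposition}

\Proof Suppose that $u'\geq H(u)$ on some interval $[\sigma_0,L)$, where $H$ is continuous and positive on $[u(\sigma_0),\infty)$ and $1/H$ is integrable there. Then $u$ cannot return to $0$, and separation of variables gives
\begin{equation}\label{crit}
\mu\in\CD,\qquad L(\mu)\leq\sigma_0+\int_{u(\sigma_0)}^\infty\frac{du}{H(u)}.
\end{equation}
The inequality is strict if $u'>H(u)$.\smallskip

\noindent{\it Step 1. Comparison of orbits.} Let $\mu\in\CD$. We have $u'(0)>0$, and $u''=v'<0$ at any zero of $u'$ in $(0,L)$. After such a zero $u'$ would stay negative, whereas $u\to\infty$. So $u'>0$ on $[0,L)$, the orbit is a graph $v=V(u)$ over $[0,\infty)$, and
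\begin{equation}\label{time}
L(\mu)=\int_0^\infty\frac{du}{V(u)+F(u)-A}.
\end{equation}
If $\tilde\mu>\mu$, the orbit from $(0,\tilde\mu)$ stays strictly above this graph on $[0,L(\tilde\mu))$, since a first contact would contradict uniqueness for (\ref{sys}). By (\ref{crit}) with $\sigma_0=0$ and $H=V+F-A$, we get $\tilde\mu\in\CD$ and $L(\tilde\mu)<L(\mu)$.\smallskip

\noindent{\it Step 2. Large values of $\mu$.} Fix $M>0$ with $F(M)>A$. As long as $0\leq\sigma\leq1$ and $0\leq u\leq M$, system (\ref{sys}) gives $u'\geq\mu e^{-p\xi(M)}-A$. Thus, for large $\mu$, $u$ increases to $M$ in a time $\sigma_0$ which tends to $0$ as $\mu\to\infty$. By (\ref{crit}) with $H=F-A$, such $\mu$ belong to $\CD$, and
$$\limsup_{\mu\to\infty}L(\mu)\leq\int_M^\infty\frac{du}{F(u)-A}.$$
Letting $M\to\infty$ shows that $L(\mu)\to0$. So $\CD=(\mu_*,\infty)$ for some $\mu_*\geq A^+$, and for (i) it remains to prove that $L(\mu)\to L_0$ as $\mu\downarrow\mu_*$.\smallskip

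\noindent{\it Step 3. The case $A\leq0$.} Here (\ref{crit}) applies to every $\mu>0$, with $H=F$ and any $\sigma_0\in(0,L)$. Hence $\mu_*=0$ and $\CN$ is empty. Since $0<V\leq\mu$, the integral (\ref{time}) lies between $\int_0^\infty du/(\mu+F-A)$ and $\int_0^\infty du/(F-A)$. By monotone convergence it tends to the latter as $\mu\to0$. This limit is $L_0$, also when $A=0$, because $F=O(u^2)$ near $0$.\smallskip

\noindent{\it Step 4. The case $A>0$.} The point $(0,A)$ is stationary for (\ref{sys}), with linearized equation $u''+pAu=0$. By smooth dependence on the data,
$$\frac{u(\sigma)}{\mu-A}\longrightarrow\frac{\sin(\sqrt{pA}\,\sigma)}{\sqrt{pA}}\quad\text{in }C^1_{\rm loc},\ \text{ as }\mu\downarrow A.$$
So $\mu\in\CN$ for $\mu$ near $A$, and $L(\mu)\to\pi/\sqrt{pA}$. Therefore $\CN$ has a connected component $(A,\mu_1)$, with $A<\mu_1\leq\mu_*<\infty$. By Lemma \ref{shoot}(ii), $L$ tends to $\infty$ at $\mu_*$ and at $\mu_1$. The intermediate value theorem completes the proof of (i) and (ii). \qeda

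\subsection{A lower bound for the period}

\begin{proposition}\label{lower}
If $0<pA\leq1$, then $L(\mu)>\pi$ for every $\mu\in\CN$.
\end{proposition}

\Proof {\it Step 1. A linear equation.} Eliminating $v$ from (\ref{sys}), we find
\begin{equation}\label{lienard}
u''+f(u)u'+p\xi\,(A-F)=0,\qquad f=p\xi-\frac{dF}{du}.
\end{equation}
The smooth function $B(u)=\int_0^1\tau f(\tau u)\,d\tau$ satisfies $2B+u\,dB/du=f$. Put $W=\exp\int_0^\sigma B(u)\,d\sigma$ and $z=Wu$. Then $z''=W(u''+fu'+B^2u)$, that is,
\begin{equation}\label{sturm}
z''+Qz=0,\qquad Q=p(A-F)s^{1-p/2}-B^2.
\end{equation}
The function $z$ is positive on $(0,L)$ and vanishes at both ends. Integration by parts gives
\begin{equation}\label{mean}
\int_0^L\left(Q-\frac{\pi^2}{L^2}\right)z\,\sin\frac{\pi\sigma}{L}\,d\sigma=0.
\end{equation}
It is therefore enough to show that $Q<1$ for $\xi>0$.\smallskip

\noindent{\it Step 2. The bound on $Q$.} Let $t=s^{1-p/2}-1$. Then $Fs^{1-p/2}=(p-1)\beta(\xi^2-t)-(p-2)t$, and $pA\leq1$ yields
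\begin{equation}\label{Q}
Q-1\leq(p-1)^2t-p(p-1)\beta\,(\xi^2-t)-B^2.
\end{equation}
If $p\geq2$, then $t\leq0$ and the right-hand side is negative. Let $p<2$. By concavity $0<t<(1-p/2)\xi^2$, and in particular $\xi^2-t>t$. This settles the case $p\beta\geq p-1$.

In the remaining case $p(1-\beta)>1$. From (\ref{der}),
$$\frac{d(u^2B)}{d\xi}=uf\,\frac{du}{d\xi}=(p-1)u^2\left(p(1-\beta)+\frac{2(2-p)}{s}\right),$$
$$\frac{d(u^2\xi)}{d\xi}=u^2\left(2p-1+\frac{2(2-p)}{s}\right).$$
The first derivative is at least $(p-1)/(2p-1)$ times the second. Integrating from $0$, we obtain $B\geq(p-1)\xi/(2p-1)$. Since $2-(2-p)(2p-1)^2=p(2p-3)^2\geq0$, it follows that
$$B^2\geq(p-1)^2(1-p/2)\,\xi^2>(p-1)^2t,$$
and (\ref{Q}) again gives $Q<1$. \qeda

\subsection{Back to the problem on the circle}

\noindent{\it Proof of Theorem 1.} A non-constant solution on $S^1$ has least period $2\pi/k$ for some integer $k\geq1$.

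(i) By Lemma \ref{shoot}(i), the sign changing solutions with this least period are the translates of the $\omega_\mu$ with $\mu\in\CD$ and $L(\mu)=\pi/(2k)$. By Proposition \ref{range}(i), there is exactly one such $\mu$ if $k>\pi/(2L_0)$, and none otherwise. If $A\geq0$, then $\pi/(2L_0)=0=M_q$. If $A<0$, we put $\xi=\tan\theta$ in (\ref{L0}). Then
$$du=s^{p/2-1}\left(1+(p-1)\tan^2\theta\right)d\theta,$$
$$F-A=\beta^{1-p}s^{p/2-1}\left(\beta^p(p-1)\tan^2\theta+c_q-c\cos^{p-2}\theta\right),$$
so $\pi/(2L_0)$ is the number $M_q$ of (\ref{Mq}).

(ii) By (\ref{G0}), a positive constant solution exists if and only if $A>0$, and it equals $(c-c_q)^{1/(q+1-p)}$. The positive solutions with least period $2\pi/k$ are the translates of the $\omega_\mu$ with $\mu\in\CN$ and $L(\mu)=\pi/k$. There is no such $\mu$ if $A\leq0$, by Proposition \ref{range}(ii), nor if $0<pA\leq1$, by Proposition \ref{lower}. If $pA>1$, Proposition \ref{range}(ii) provides one for each $k<\sqrt{pA}$. \qeda

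\Remark Proposition \ref{lower} cannot be replaced by a general monotonicity theorem for the period of positive solutions. Indeed, by (\ref{sturm}),
$$Q=pA+\left(pA(1-p/2)-C\right)\xi^2+O(\xi^4)\quad\text{as }\xi\to0,$$
where $C$ depends only on $p$ and $q$. If $p<2$ and $c$ is large, then $Q>pA$ for small $\xi>0$, and (\ref{mean}) gives $L(\mu)<\pi/\sqrt{pA}$ for $\mu$ near $A$. Since $L$ tends to $\pi/\sqrt{pA}$ at $A$ and to $\infty$ at $\mu_1$, it is not monotone on $(A,\mu_1)$.

\begin{thebibliography}{99}

\bibitem{BLP} H. Berestycki, P.-L. Lions, L. A. Peletier, {\it An ODE approach to the existence of positive solutions for semilinear problems in $\mathbb R^N$}, Indiana Univ. Math. J. {\bf 30} (1981), 141--157.

\bibitem{BB} M.-F. Bidaut-V\'eron, M. Bouhar, {\it On characterization of solutions of some nonlinear differential equations and applications}, SIAM J. Math. Anal. {\bf 25} (1994), 859--875.

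\bibitem{BJV} M.-F. Bidaut-V\'eron, M. Jazar, L. V\'eron, {\it Separable solutions of some quasilinear equations with source reaction}, J. Differential Equations {\bf 244} (2008), 274--308; arXiv:0708.0757.

\bibitem{CSKL} V. K. Chandrasekar, M. Senthilvelan, A. Kundu, M. Lakshmanan, {\it A nonlocal connection between certain linear and nonlinear ordinary differential equations/oscillators}, J. Phys. A {\bf 39} (2006), 9743--9754.

\bibitem{CD} C. Christopher, J. Devlin, {\it On the classification of Li\'enard systems with amplitude-independent periods}, J. Differential Equations {\bf 200} (2004), 1--17.

\bibitem{DGM} J. Dolbeault, M. Garc\'{\i}a-Huidobro, R. Man\'asevich, {\it Monotonicity of the period and positive periodic solutions of a quasilinear equation}, arXiv:2301.01992.

\bibitem{GS} B. Gidas, J. Spruck, {\it Global and local behavior of positive solutions of nonlinear elliptic equations}, Comm. Pure Appl. Math. {\bf 34} (1981), 525--598.

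\bibitem{Ha} P. Hartman, {\it Ordinary Differential Equations}, Wiley, New York, 1964.

\bibitem{Pe} A. Petrosyan, {\it Homogeneous solutions of $\Delta_pu=1$ in the plane for $p>2$}, arXiv:2612.47864.

\bibitem{PV} A. Porretta, L. V\'eron, {\it Separable solutions of quasilinear Lane--Emden equations}, J. Eur. Math. Soc. {\bf 15} (2013), 755--774.

\bibitem{Sa} M. Sabatini, {\it On the period function of Li\'enard systems}, J. Differential Equations {\bf 152} (1999), 467--487; corrigendum, ibid. {\bf 255} (2013), 759.

\bibitem{Se} J. Serrin, {\it Local behavior of solutions of quasi-linear equations}, Acta Math. {\bf 111} (1964), 247--302.

\bibitem{SZ} J. Serrin, H. Zou, {\it Cauchy--Liouville and universal boundedness theorems for quasilinear elliptic equations and inequalities}, Acta Math. {\bf 189} (2002), 79--142.

\end{thebibliography}
\end{document}
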